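\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=2cm,right=2cm,top=2cm,height=250mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\dd{\mathfrak d}
\def\di{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Wave equations in rough media beyond cubic growth]{Damped wave equations in rough periodic media beyond cubic growth: non-uniqueness and homogenisation of attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A02, 35B27, 35B41, 35L71}
\keywords{damped wave equation, non-uniqueness, rough coefficients, quintic non-linearity, global attractor, homogenisation}

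\begin{abstract}
The equation $\Dt^2u+\gamma\Dt u-\di(a(\tfrac x\eb)\nabla u)+f(u)=g$ is studied in a bounded domain of $\R^3$, with $a$ periodic, uniformly elliptic and only measurable, and $f(u)\sim|u|^{p-1}u$. Its well-posedness and the homogenisation of its attractors are known for $p\le3$. We prove that the cubic exponent is the exact threshold for well-posedness. For every $p\in(3,5]$ there is a scalar coefficient, uniformly as close to $1$ as we wish, for which the unforced defocusing equation has two energy solutions with the same initial data. This holds with or without damping. We then prove that the attractor is not affected by this threshold. For every measurable $a$, every $p\in(3,5]$, $\gamma>0$ and all small $\eb$, all energy solutions converge strongly to a regular finite-dimensional attractor on which uniqueness holds. It approaches the homogenised attractor with the same error estimates as in the cubic case.
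\end{abstract}
\maketitle

\section*{Introduction}
This article concerns non-linear waves in a periodic composite occupying a bounded smooth domain $\Omega\subset\R^3$:
\begin{equation}\label{eq}
\begin{cases}
\Dt^2u+\gamma\Dt u-\di\big(a(\tfrac x\eb)\nabla u\big)+f(u)=g(x),\quad x\in\Omega,\ t\ge0,\\
(u,\Dt u)|_{t=0}=\xi\in\E:=H^1_0(\Omega)\times L^2(\Omega),\qquad u|_{\partial\Omega}=0.
\end{cases}
\end{equation}
The non-linearity is defocusing, $f(u)\sim|u|^{p-1}u$. As is usual for composites, the matrix $a$ is bounded and uniformly elliptic, and has no smoothness.

For $p\le3$ the Sobolev embedding makes $f$ locally Lipschitz from $H^1_0$ to $L^2$, and \eqref{eq} is well-posed for every $a$ (see \cite{Li,BV}). In this range Cooper and Savostianov \cite{CS} compared the global attractor $\A^\eb$ of \eqref{eq} with the attractor $\A^0$ of the homogenised problem, in which $a(\frac x\eb)$ is replaced by a constant matrix $a^h$. For generic $g$ they obtained
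\begin{equation}\label{rates}
\dist_{L^2\times H^{-1}}(\A^\eb,\A^0)\le C\eb^\varkappa,\qquad \dist_\E(\A^\eb,\mathrm T_\eb\A^0)\le C\eb^{\varkappa/2},
\end{equation}
where $\varkappa>0$ and $\mathrm T_\eb$ adds the first-order corrector.

For constant coefficients the natural range is $p\le5$. In $\R^3$, weak solutions of finite energy are unique for $p<5$ (see \cite{GV}, and \cite{MLS} for the damped equation), and for $p=5$ under a local energy inequality \cite{MP}. In bounded domains the quintic equation has a smooth global attractor \cite{KSZ}. These results rest on dispersive estimates, which fail for rough coefficients because such coefficients can trap waves \cite{SS,CZ}. Two questions therefore arise. Is the restriction $p\le3$ in rough media a limitation of the method or a property of the equation? Can the long-time dynamics be homogenised in the whole range $p\le5$? We answer both.

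Our first and main result is that the restriction belongs to the equation (Theorem \ref{th.nu}):
\begin{quote}\itshape
For every $p\in(3,5]$ there is a periodic scalar $a$, arbitrarily close to $1$ in $L^\infty$, such that \eqref{eq} with $f(u)=|u|^{p-1}u$ and $g=0$ has two different energy solutions with the same initial data, for every $\gamma\ge0$ and every small $\eb>0$.
\end{quote}
The solutions are real, they satisfy the energy inequality, and the coefficient does not depend on time. To our knowledge, non-uniqueness in the energy class was not known for any energy-subcritical or critical defocusing wave equation. The examples in \cite{SS,CZ} are linear, the loss of regularity found by Lebeau \cite{Le} concerns supercritical powers, and the recent non-uniqueness theorem of Qu and Zhang \cite{QZ} concerns a class of singular weak solutions.

Thus \eqref{eq} need not generate a semi-group. Our second result is that its long-time dynamics is regular all the same (Theorem \ref{th.at}):
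\begin{quote}\itshape
For every measurable $a$, every $p\in(3,5]$, $\gamma>0$ and all small $\eb$, problem \eqref{eq} has a compact attractor $\A^\eb$ which attracts all energy solutions in the norm of $\E$. Solutions on it are unique, its regularity and dimension are bounded uniformly in $\eb$, and \eqref{rates} holds for generic $g$.
\end{quote}

We outline the proof of the first result. The Gelfand--Levitan formula \cite{GL} gives a radial medium whose only trapped waves have prescribed frequencies; these are embedded eigenvalues of the type found by von Neumann and Wigner \cite{NW}. We prescribe a resonant pair of frequencies near $N^k$ and $mN^k$ for each large $k$, and call this pair the $k$-th \emph{level}. The initial data place every level at a saddle point of its averaged dynamics, with instability rate $R^k$. It is exactly for $p>3$ that finite energy is compatible with $R>1$. When a level leaves its saddle in one of the two unstable directions, it pushes the next coarser level in the same direction. Since $\sum R^{-k}<\infty$, a choice of direction made at infinite frequency reaches finite frequencies at once. We do not have to follow a level after it has left its saddle, because the averaging applies to all radial weak solutions with these data that satisfy the energy inequality.

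Non-uniqueness produced by a cascade from infinite frequency along lacunary scales was found by Palasek \cite{Pa} in a dyadic model and by Coiculescu and Palasek \cite{CP} for the Navier--Stokes equations, with a different mechanism. The use of a chain of resonant saddles to control a dispersive equation is familiar from \cite{CKSTT}. The second result uses the backward regularity idea of Zelik \cite{Ze} and the splitting of Pata and Zelik \cite{PZ}. What we add there is that closeness to the homogenised equation can replace the missing Strichartz estimates.

The article is organised as follows. Section \ref{s.pre} fixes the assumptions and the notion of solution. The medium is built in Section \ref{s.med}. Section \ref{s.res} introduces the resonant system, and Section \ref{s.dom} shows how instability passes from one level to the next. Non-uniqueness is proved in Section \ref{s.nu}. Section \ref{s.at}, which depends only on Section \ref{s.pre}, treats the attractors.

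\section*{Notations}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$, and $\|\cdot\|_r$ for the norm of $L^r$. We set $\xi_u=(u,\Dt u)$ and $F(s)=\int_0^sf$. The one-sided Hausdorff distance in a space $X$ is $\dist_X$. The Dirichlet operators $-\di(a(\frac\cdot\eb)\nabla)$ and $-\di(a^h\nabla)$ are denoted by $A_\eb$ and $A_0$, and $\eb=0$ refers to the homogenised problem. The space $\E^1_\eb=D(A_\eb)\times H^1_0(\Omega)$ has the norm $\|A_\eb\xi^1\|+\|\nabla\xi^2\|$. Finally, $\mathrm T_\eb\xi=(\xi^1+\eb\sum_iN_i(\frac\cdot\eb)\partial_i\xi^1,\xi^2)$, where $N_i$ are the solutions of the cell problem.

\section{Preliminaries}\label{s.pre}
Our standing assumptions are
\begin{equation}\label{H}\tag{H}
\left\{\begin{aligned}
&\gamma\ge0,\ g\in L^2(\Omega);\quad a\text{ is measurable, $\Z^3$-periodic, symmetric, bounded and uniformly elliptic};\\
&f(s)=|s|^{p-1}s+f_0(s),\quad 3<p\le5,\quad f_0\in C^2(\R),\quad f_0(0)=0,\quad f_0',f_0''\in L^\infty(\R).
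\end{aligned}\right.
\end{equation}
We use two classical elliptic facts (see \cite{JKO,CS}): for some $\alpha>0$ and $C$ independent of $\eb$,
\begin{equation}\label{ell}
\|u\|_{C^\alpha(\overline\Omega)}\le C\|A_\eb u\|,\qquad \lim_{\eb\to0}\|A_\eb^{-1}-A_0^{-1}\|_{\mathcal L(L^2(\Omega))}=0 .
\end{equation}
The energy is $E(\xi)=\frac12\|\xi^2\|^2+\frac12(A_\eb\xi^1,\xi^1)+(F(\xi^1),1)-(g,\xi^1)$.

\begin{Def}\label{de}
An energy solution of \eqref{eq} is a distributional solution $u$ such that $\xi_u:\R_+\to\E$ is weakly continuous and, for some locally bounded measurable function $\dd\ge0$,
\begin{equation}\label{en}
E(\xi_u(t))+\dd(t)+\gamma\int_0^t\big(\|\Dt u\|^2+\dd\big)\,ds=E(\xi_u(0)),\qquad t\ge0.
\end{equation}
\end{Def}
The function $\dd$ accounts for energy at infinite frequency, which is damped like any other. Condition \eqref{en} implies the usual energy inequality
\begin{equation}\label{enin}
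E(\xi_u(t))+\gamma\int_0^t\|\Dt u\|^2ds\le E(\xi_u(0)),
\end{equation}
and is equivalent to it when $\gamma=0$. Solutions satisfying the energy equality have $\dd=0$.

Let $f_n(s)=\min(|s|,n)^{p-1}s+f_0(s)$ for $n\ge1$. These functions are globally Lipschitz. So the \emph{truncated problems}, with $f_n$ in place of $f$, are well-posed, satisfy the energy equality and have finite speed of propagation, uniformly in $n$.

\begin{lem}\label{le.ex}
Let $\xi_n\to\xi$ strongly in $\E$. Let $u_n$ be either the solution of the $n$-th truncated problem or an energy solution of \eqref{eq}, with data $\xi_n$. Then, along a subsequence, $\xi_{u_n}(t)\rightharpoonup\xi_u(t)$ locally uniformly in $t$, where $u$ is an energy solution with data $\xi$.
\end{lem}
\begin{proof}
The energy bound gives the convergence, and the limit solves the equation because $p<6$. Every weak solution satisfies
\begin{equation}\label{vir}
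\tfrac d{dt}(u,\Dt u)+\gamma(u,\Dt u)=\|\Dt u\|^2-(A_\eb u,u)-(f(u)-g,u).
\end{equation}
Hence, with $I=E(\xi_u)+\frac\gamma2(u,\Dt u)$, the unique solution $\dd$ of \eqref{en} is
\[
\dd(t)=e^{-\gamma t}I(0)-I(t)-\gamma\int_0^te^{-\gamma(t-s)}\big(\tfrac12f(u)u-F(u)+\tfrac12gu,1\big)\,ds.
\]
The functions $F(s)$ and $\frac12f(s)s-F(s)$, and their truncated versions, are bounded below by $-Cs^2$. By Fatou's lemma and weak lower semi-continuity, the inequality $\dd\ge0$ passes to the limit.
\end{proof}
For $g=f_0=0$ the same compactness argument works in $\R^3$ and gives weak solutions satisfying \eqref{enin}.

\section{A medium with prescribed trapped waves}\label{s.med}
In Sections \ref{s.med}--\ref{s.nu} we take $f(s)=|s|^{p-1}s$ and $g=0$, and we identify functions of $y>0$ with radial functions on $\R^3$. Given a weight $\psi(y)$ comparable to $y$, let $A=-\psi^{-2}\partial_y\psi^2\partial_y$ be the self-adjoint operator in $L^2(\psi^2dy)$ whose form domain is the radial part of $H^1(\R^3)$. An integral written without limits or differential is taken over $(0,\infty)$ against $\psi^2dy$.

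A finite or countable family $(\nu_j,\eta_j)$ is called \emph{$\eta$-admissible} if $\nu_j>0$, $0<\eta_j\le\eta$, and $\nu_j/\nu_l\notin(\frac12,2)$ for $j\ne l$. We put
\[
s_j(y)=\sin\nu_jy,\qquad d_j(y)=1+\eta_j\nu_j\int_0^ys_j^2\,dy'.
\]
For $\eta\le1$, the function $d_j$ is comparable to $1+\eta_j\nu_jy$.

\begin{prop}\label{pr.med}
For $\eta$ small enough, every $\eta$-admissible family determines functions $\psi$ and $\phi_j$ with the following properties. The constants are absolute.
\begin{enumerate}
\item We have $|\psi/y-1|\le C\sqrt\eta$ and
\[
\Big|\phi_j-\frac{s_j}{\nu_jy\,d_j}\Big|\le\frac{C\sqrt\eta}{(1+\nu_jy)d_j},\qquad|\phi_j-1|\le C(\nu_jy)^2,\qquad\int\phi_j^2\asymp\frac1{\eta_j\nu_j^3}.
\]
\item $A\phi_j=\nu_j^2\phi_j$, and every eigenfunction of $A$ is a multiple of some $\phi_j$.
\item The family $(\lambda\nu_j,\eta_j)$ determines the functions $\lambda^{-1}\psi(\lambda y)$ and $\phi_j(\lambda y)$.
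\item If the measures $\sum_j\eta_j\delta_{\nu_j}$ of a sequence of $\eta$-admissible families converge vaguely on $(0,\infty)$, then $\psi$, and the functions $\phi_j$ attached to the surviving atoms, converge pointwise to those of the limit family.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: Construction.} Define the functions $\varphi_j$ and the transform $v\mapsto\tilde v$ by
\begin{equation}\label{GL}
\tilde v(y)=v(y)-\sum_l\eta_l\nu_l\,\varphi_l(y)\int_0^ys_lv\,dy',\qquad\varphi_j=\tilde s_j .
\end{equation}
For each $y$ this is a linear system for $(\varphi_j(y))$. If $-v''=\nu^2v$ and $v(0)=0$, then
\begin{equation}\label{wr}
(\nu_l^2-\nu^2)\int_0^ys_lv\,dy'=s_lv'-s_l'v.
\end{equation}
Using \eqref{wr} when $\nu_ly\ge1$, and the trivial bound otherwise, we find
\begin{equation}\label{cross}
\nu_l\Big|\int_0^ys_l\sin\nu y'\,dy'\Big|\le3\min(1,\nu y)\quad\text{if }\frac\nu{\nu_l}\notin(\tfrac12,2),\qquad\nu_l\Big|\int_0^ys_l\,y'\,dy'\Big|\le3y .
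\end{equation}
Let $\kappa_j=\min(1,\nu_jy)$ and $x_j=d_j\varphi_j/\kappa_j$. The system becomes $x_j=s_j/\kappa_j-\sum_{l\ne j}b_{jl}x_l$, where
\[
|b_{jl}|\le3\eta_l\kappa_l/d_l\le6\min\big(\eta\nu_ly,(\nu_ly)^{-1}\big).
\]
By lacunarity, the sum of the right-hand side over $l$ is at most $C\sqrt\eta$. So there is a unique solution in $\ell^\infty$, and $|x_j-s_j/\kappa_j|\le C\sqrt\eta$. Let $\psi$ be the transform of $v(y)=y$, and let $\phi_j=\varphi_j/(\nu_j\psi)$. The first two bounds in (1) follow from \eqref{cross}. The last one follows from them and from $\int_0^\infty s_j^2d_j^{-2}dy=(\eta_j\nu_j)^{-1}$. Property (3) follows from uniqueness. Property (4) holds because, for fixed $y$, very small and very large frequencies contribute uniformly little to all the sums.

\emph{Step 2: The differential equation.} Suppose first that the family is finite, and put $\mathcal L=-\partial_y^2-2(\sum_l\eta_l\nu_l\varphi_ls_l)'$. For $v$ as in \eqref{wr}, differentiating \eqref{GL} twice and using \eqref{wr} gives
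\[
(\mathcal L-\nu^2)\tilde v=-\sum_l\eta_l\nu_l\big[(\mathcal L-\nu_l^2)\varphi_l\big]\int_0^ys_lv\,dy'.
\]
With $v=s_j$, this says that the functions $(\mathcal L-\nu_j^2)\varphi_j$ solve the homogeneous system, so they vanish. Therefore $\mathcal L\tilde v=\nu^2\tilde v$ and $\mathcal L\psi=0$. For $v=\nu^{-1}\sin\nu y$, the quotient $\phi=\tilde v/\psi$ then satisfies
\begin{equation}\label{vol}
\phi(y)=1-\nu^2\int_0^y\psi(y')^{-2}\int_0^{y'}\psi^2\phi\,dy''dy'.
\end{equation}
By bounded convergence, \eqref{vol} extends to infinite families. It gives the remaining bound in (1). Since $\phi_j\in L^2$, the Caccioppoli inequality gives $\phi_j\in H^1$, so $\phi_j$ is an eigenfunction.

Zero is clearly not an eigenvalue. An eigenfunction with eigenvalue $\nu^2>0$ has zero flux at the origin, so it is a multiple of the solution $\phi$ of \eqref{vol}. Let $\nu$ differ from all $\nu_l$, and take $v=\sin\nu y$ in \eqref{GL}. At most two terms have $\nu/\nu_l\in(\frac12,2)$, and they tend to zero as $y\to\infty$ by \eqref{wr}. The other terms add up to $O(\sqrt\eta)$. Hence $\tilde v\notin L^2(dy)$, which means $\phi\notin L^2(\psi^2dy)$.
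\end{proof}

\begin{rem}\label{re.a}
The bi-Lipschitz radial substitution $|x|^3=3\int_0^y\psi^2dy'$ turns $\psi^2dy$ into $|x|^2d|x|$. It turns $A$ into the radial part of $-\di(a_*\nabla)$, where $a_*(x)=(\psi(y)/|x|)^4=1+O(\sqrt\eta)$.
\end{rem}

\section{The resonant system}\label{s.res}
\subsection{A single level}\label{ss.one}
Let $m\ge3$ be odd, $\omega_1=1$, $\omega_2=m$ and $\eta_2\le\eta_1$. Apply Proposition \ref{pr.med} to the family $(\omega_j,\eta_j)_{j=1,2}$ and put $M_j=\int\phi_j^2$. For $z\in\C^2$ define
\[
W(z,\theta,y)=\sum_{j=1,2}\operatorname{Re}(z_je^{i\omega_j\theta})\phi_j(y).
\]
With $\langle\cdot\rangle$ denoting the average over the angle $\theta$, set
\[
H(z)=\Big\langle\int F(W)\Big\rangle,\qquad G(z)=\Big\langle\int f'(W)\Big\rangle,\qquad Q(z)=\tfrac12\big\langle W(z,\theta,0)^2\big\rangle=\tfrac14|z|^2 .
\]
These functions are invariant under complex conjugation and under the \emph{rotations} $z_j\mapsto e^{i\omega_j\theta}z_j$. So they depend only on $\rho_j=|z_j|$ and on $\vartheta=\arg(z_1^m\bar z_2)$, and they are even in $\vartheta$. Given a point $z_*$ with non-zero real components, let $\Sigma$ be the level set of $M_1|z_1|^2+m^2M_2|z_2|^2$ through $z_*$. Near $z_*$, the functions $J=M_1|z_1|^2/(2m)$ and $\vartheta$ are coordinates on $\Sigma$ modulo rotations. The subscripts $J$ and $\vartheta$ denote derivatives in these coordinates.

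\begin{lem}\label{le.sad}
There are $m$, arbitrarily small $\eta_1\ge\eta_2>0$, and $z_*$ as above such that, at $z_*$,
\[
H_{JJ}>0,\qquad H_{JJ}H_{\vartheta\vartheta}=-1,\qquad G_J>0,\qquad Q_J>0 .
\]
\end{lem}
\begin{proof}
\emph{Choice of $m$ and $\eta_1$.} Let $B=\langle f(\cos\theta)\cos m\theta\rangle\int f(\phi_1)\phi_2$. The first factor equals
\[
2^{-p}\,\Gamma(p+1)\big/\big(\Gamma(1+\tfrac{p+m}2)\Gamma(1+\tfrac{p-m}2)\big).
\]
It is non-zero for every odd $m$ if $p<5$, and for $m=3$ if $p=5$. Since $|\phi_j|\le C(1+y)^{-1}$, the second factor converges as $\eta_1\to0$, uniformly in $\eta_2\le\eta_1$, to
\begin{equation}\label{B0}
\frac1m\int_0^\infty\Big|\frac{\sin y}y\Big|^{p-1}\sin y\,\sin my\,dy=\frac1{2m}\int_0^\pi\Theta(y)\sin y\,\sin my\,dy,\qquad\Theta(y)=\sum_{n\in\Z}\Big|\frac{\sin y}{y+n\pi}\Big|^{p-1}.
\end{equation}
We have $\sum_n\sin^2y/(y+n\pi)^2=1$ and $p-1>2$, so $\Theta(\frac\pi2)<1=\Theta(0)$. Thus $\Theta\sin y$ is not a multiple of $\sin y$. It is symmetric about $\frac\pi2$, so \eqref{B0} is non-zero for some odd $m\ge3$. For $p=5$ we have $\Theta=1-\frac23\sin^2y$, and $m=3$ will do. Fix such an $m$, and then fix $\eta_1$ so small that $|B|$ is bounded away from zero for $\eta_2\le\eta_1$.

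\emph{Choice of $z_*$.} We have $|\phi_1|\le C(1+y)^{-2}$ and $|\phi_2|\le C(1+y)^{-1}(1+\eta_2y)^{-1}$, with $C$ independent of $\eta_2$. So the derivatives of $H$ in $(\rho_1,\rho_2,\vartheta)$ up to third order are locally bounded, uniformly in $\eta_2$. The same holds for $\partial_{\rho_1}G$ and $\partial_{\rho_1}\partial_{\rho_2}G$, because $\int(1+y)^{-p}<\infty$. Therefore, at $\rho_1=1$ and uniformly in $\eta_2$,
\begin{gather*}
H_{\vartheta\vartheta}=-B\rho_2\cos\vartheta+O(\rho_2^2),\\
\frac{\partial^2H}{\partial(\rho_1^2)^2}=\frac{p^2-1}4H(1,0)+O(\rho_2),\qquad\frac{\partial G}{\partial(\rho_1^2)}=\frac{p-1}2G(1,0)+O(\rho_2).
\end{gather*}
Take $z_*=(1,\rho_2\operatorname{sign}B)$ with $\rho_2$ small and fixed. The three quantities are then negative, positive and positive respectively, and are bounded away from zero.

\emph{Choice of $\eta_2$.} On $\Sigma$, the first two derivatives of $\rho_2$ with respect to $J$ are $O(1/M_2)=O(\eta_2)$. Moreover, since $p>3$,
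\[
|\partial_{\rho_2}G|\le C\int_0^\infty(1+y)^{3-p}(1+\eta_2y)^{-1}dy=o(1/\eta_2).
\]
So the variation of $\rho_2$ along $\Sigma$ contributes $o(1)$ to $H_{JJ}$, $G_J$ and $Q_J$ as $\eta_2\to0$. All three are therefore positive for small $\eta_2$. Finally, multiplying $z_*$ by $s>0$ preserves the signs and multiplies $H_{JJ}H_{\vartheta\vartheta}$ by $s^{2p-2}$. This gives the normalisation.
\end{proof}

\subsection{Infinitely many levels}\label{ss.inf}
Fix $m,\eta_1,\eta_2,z_*$ as in Lemma \ref{le.sad}. For $R\in(1,2]$ and large $N$, define $\lambda_k$, $\beta$ and $c$ by
\begin{equation}\label{par}
\lambda_k=N^k,\qquad N^{\beta(p-1)-1}=R,\qquad c=RN^{-2}.
\end{equation}
Since $p>3$, for large $N$ we have $\frac14\le\frac1{p-1}<\beta<\frac12$.

Consider the family $(\omega_j\lambda_k,\eta_j)$, $j=1,2$, $k\in\Z$. By Proposition \ref{pr.med}, its weight satisfies $\psi(Ny)=N\psi(y)$, and its eigenfunctions have the form $\phi_j(\lambda_ky)$, where
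\[
|\phi_j|\le C\Phi,\qquad\Phi(y):=(1+y)^{-2}.
\]
From now on $\psi,\phi_j,M_j,W,\Sigma,J$ refer to this family. As $N\to\infty$ they converge to the objects of Subsection \ref{ss.one}. The functions $H,G,Q$ keep their earlier meaning.

For a sequence $\mathbf z=(z_k)_{k\in\Z}$ in $\C^2$ and independent uniformly distributed angles $\theta_k$, put
\[
W_k=\lambda_k^\beta W(z_k,\theta_k,\lambda_ky),\qquad U=\sum_kW_k,\qquad\mathcal H(\mathbf z)=\Big\langle\int\big(F(U)-F(U-W_0)\big)\Big\rangle,
\]
where the average is now over all the angles. The \emph{resonant system} is
\begin{equation}\label{res}
\dot z_{k,j}=R^k\mathcal X_j\big((z_{k+l})_{l\in\Z}\big),\qquad\mathcal X_j(\mathbf z)=\frac i{\omega_jM_j}\Big\langle e^{-i\omega_j\theta_0}\int f(U)\phi_j\Big\rangle+i\Delta\delta_{j2}z_{0,2}.
\end{equation}
The real constant $\Delta$ is chosen below. If $\mathbf z$ is bounded, then $\sum_k|W_k|\le Cy^{-\beta}$, uniformly in $N$. If only $|z_k|\le C(1+\lambda_k^{1/2-\beta})$, then $\sum_k|W_k|\le C(y^{-\beta}+y^{-1/2})$. In both cases the integrals converge, because $p<6$ and $\beta p>1$ give
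\begin{equation}\label{dom}
\int(y^{-\beta}+y^{-1/2})^p\,\Phi<\infty .
\end{equation}

The first term of $\mathcal X_j$ equals $\frac{2i}{\omega_jM_j}\partial\mathcal H/\partial\bar z_{0,j}$. Also, $\mathcal H$ is unchanged when any of the $z_k$ are rotated or conjugated. Consequently \eqref{res} preserves the condition $z_k\in\Sigma$, and on $\Sigma$ the equation for $z_0$ reduces to
\begin{equation}\label{ham}
\dot J_0=-\partial_{\vartheta_0}\mathcal H,\qquad\dot\vartheta_0=\partial_{J_0}\mathcal H-\Delta .
\end{equation}
We let $\Delta$ be the value of $\partial_{J_0}\mathcal H$ at the constant sequence $z_k=z_*$. As $\mathcal H$ is even in $\vartheta_0$, this sequence is then an equilibrium modulo rotations.

Let $\mathcal O$ be the orbit of $z_*$ under rotations. In a small compact rotation-invariant neighbourhood of $\mathcal O$ in $\C^2$, define $\zeta=(X,Y)$ by
\[
X=H_{JJ}(z_*)(J-J_*)+(\vartheta-\vartheta_*),\qquad Y=H_{JJ}(z_*)(J-J_*)-(\vartheta-\vartheta_*),
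\]
where $J_*,\vartheta_*$ are the values at $z_*$. Outside this neighbourhood put $\zeta=(1,1)$. We use the norm $|\zeta|=\max(|X|,|Y|)$. Then $|\zeta|\le1$ everywhere, and $\dist(z,\mathcal O)\le C|\zeta(z)|$ on $\Sigma$. We write $\zeta_k=(X_k,Y_k)=\zeta(z_k)$.

\begin{lem}\label{le.nf}
There are constants $b,\delta_0,C_0>0$, independent of $R$ and $N$, and numbers $\alpha_N\to0$, such that the following holds for large $N$. If a solution of \eqref{res} takes values in $\Sigma$, then, whenever $|\zeta_k|\le\delta_0$,
\begin{equation}\label{nf1}
R^{-k}\dot X_k=X_k+e_k,\qquad R^{-k}\dot Y_k=-Y_k+e_k',\qquad|e_k|+|e_k'|\le C_0c|\zeta_{k+1}|+\mathcal R_k,
\end{equation}
where
\[
\mathcal R_k=(\alpha_N+C_0|\zeta_k|)|\zeta_k|+C_0\sum_{l\ge2}c^l|\zeta_{k+l}|+C_0\sum_{l\ge1}c^{l/4}|\zeta_{k-l}| .
\]
If also $|\zeta_{k+1}|\le\delta_0$, then
\begin{equation}\label{nf2}
|e_k-bc(X_{k+1}+Y_{k+1})|\le\tfrac14bc|\zeta_{k+1}|+\mathcal R_k .
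\end{equation}
\end{lem}
\begin{proof}
We may take $k=0$. All bounds and limits below are uniform for $\mathbf z$ in a bounded set. The derivatives of $\mathcal H$ in $z_0$ of order $i=1,2,3$ are bounded by $C\int y^{-\beta(p+1-i)}\Phi^i\le C$. As $N\to\infty$ we have $U-W_0\to0$ pointwise, so these derivatives converge to those of $H$.

Let $l\ne0$, and let $W_0',W_l'$ be the variations of $W_0,W_l$ produced by unit variations of $z_0,z_l$. The corresponding mixed derivative of $\mathcal H$ is $\langle\int f'(U)W_0'W_l'\rangle$. Now $W_0'$ has zero mean in $\theta_0$, and $W_l'$ has zero mean in $\theta_l$. So we may replace $f'(U)$ by $f'(U)-f'(U-W_0)-f'(U-W_l)+f'(U-W_0-W_l)$. This gives
\begin{equation}\label{mix}
\partial_{z_0}\partial_{z_l}\mathcal H=\Big\langle\int W_0W_0'\,W_lW_l'\int_0^1\!\!\int_0^1f'''(U-sW_0-s'W_l)\,ds\,ds'\Big\rangle .
\end{equation}
It follows that
\begin{equation}\label{mixb}
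|\partial_{z_0}\partial_{z_l}\mathcal H|\le C\lambda_l^{2\beta}\int y^{-\beta(p-3)}\Phi(y)^2\Phi(\lambda_ly)^2\le
\begin{cases}C\lambda_l^{\beta(p-1)-3}=Cc^l,&l>0,\\ C\lambda_l^{2\beta}\le Cc^{|l|/4},&l<0.\end{cases}
\end{equation}

For $l=1$, substitute $y\mapsto y/N$ in \eqref{mix}. As $N\to\infty$, we have $N^{-\beta}U(y/N)\to W(z_1,\theta_1,y)$ and $\phi_j(y/N)\to1$. Also $W\int_0^1f'''((1-s')W)\,ds'=f''(W)$. By dominated convergence,
\begin{equation}\label{mixl}
c^{-1}\partial_{z_0}\partial_{z_1}\mathcal H\longrightarrow\partial Q(z_0)\otimes\partial G(z_1).
\end{equation}

If all levels other than $0$ lie on $\mathcal O$, then \eqref{ham} and Lemma \ref{le.sad} give \eqref{nf1} with errors at most $(\alpha_N+C_0|\zeta_0|)|\zeta_0|$. Now move the other levels, one at a time, from the nearest point of $\mathcal O$ to their actual values. Then \eqref{mixb} gives \eqref{nf1} in general. At $z_0=z_1=z_*$ we have $Q_\vartheta=G_\vartheta=0$, so the limit in \eqref{mixl} restricted to $\Sigma\times\Sigma$ is $Q_JG_J\,dJ_0\otimes dJ_1$. By continuity, \eqref{nf2} holds with $b=Q_JG_J/(2H_{JJ})>0$ when $\delta_0$ is small and $N$ is large.
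\end{proof}

\section{Transfer of instability from fine to coarse levels}\label{s.dom}
We choose the remaining constants in the following order.
\begin{enumerate}
\item $\delta<\min(1,\delta_0)$ and $K>4$ satisfy $C_0\delta\le\frac1{20}$ and $4C_0/K\le\frac1{20}$.
\item $R>1$ is so close to $1$ that $b\delta>4e(R-1)K$.
\item $q\in(\frac34,1)$ and $\rho$ satisfy $1/R<\rho<2q-1$.
\item $N$ is a sufficiently large transcendental number, and $T=3\log(1/c)/(R-1)$.
\item $l_0$ is a sufficiently large integer.
\end{enumerate}
In this section the symbol $o(\cdot)$ refers to $N\to\infty$, and constants do not depend on $N$ or $l_0$.

\begin{Def}
A family of continuous curves $z_l(t)$ in $\C^2$ has property $(\mathrm P_k^\pm)$ if, for some $t_k\in[0,TR^{-k}]$,
\begin{gather*}
\pm X_k(t_k)\ge Kc,\qquad|Y_k(t_k)|\le\tfrac14|X_k(t_k)|,\\
|\zeta_{k-l}(t)|\le c^{q(l+1)}\quad\text{for }0\le l\le l_0,\ 0\le t\le t_k .
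\end{gather*}
\end{Def}
This says that level $k$ has started to leave its saddle while the coarser levels are still almost at rest. Nothing is required of the finer levels. The property involves finitely many levels and is preserved under uniform limits.

\begin{prop}\label{pr.dom}
Let $\mathbf z$ solve \eqref{res} on $[0,RT]$, with values in $\Sigma$ and with $z_k(0)=z_*$ for $k<0$. Then $(\mathrm P_0^\pm)$ implies $(\mathrm P_{-1}^\pm)$, with the same sign and with strict inequalities. Moreover, $(\mathrm P_0^+)$ and $(\mathrm P_0^-)$ cannot both hold.
\end{prop}
\begin{proof}
The estimates of Lemma \ref{le.nf} are symmetric under $\zeta\mapsto-\zeta$, so we assume $(\mathrm P_0^+)$. Put $r_l=|\zeta_{-l}|$. Wherever $r_l\le\delta_0$, estimate \eqref{nf1} gives
\begin{equation}\label{rl}
\dot r_l\le R^{-l}\Big[(1+\alpha_N+C_0r_l)r_l+C_0\sum_{i\ge1}\big(c^ir_{l-i}+c^{i/4}r_{l+i}\big)\Big].
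\end{equation}
We shall apply Gronwall's lemma to suprema of $c^{-ql}r_l$. To see that these are finite, one first replaces $c^{ql}$ by $w_l=\max(c^{ql},\epsilon)$ and then lets $\epsilon\to0$. This is allowed because the only properties of the weights that we use are $c^{ql}\le w_l$ and $w_{l+1}\le w_l\le c^{-q}w_{l+1}$.

\emph{Step 1: Distant coarse levels.} The field $\mathcal X$ is bounded, so $r_l\le CTR^{-l}\le\delta_0$ for $l>l_0$. On $[0,t_0]$ we have $r_l\le c^{q(l+1)}$ for all $l\le l_0$, including negative $l$. By \eqref{rl}, the function $D_0=\sup_{l>l_0}c^{-q(l+1)}r_l$ satisfies $D_0(t)\le CR^{-l_0}\int_0^t(1+D_0)\,ds$. For $l_0$ large this yields
\begin{equation}\label{all}
r_l(t)\le c^{q(l+1)}\qquad\text{for all }l\ge0,\ t\le t_0 .
\end{equation}

\emph{Step 2: Level $0$.} Let $[t_0,t_*]$ be the largest subinterval of $[t_0,RT]$ on which $r_0\le\delta$ and $\sup_{l\ge1}r_l\le c^q$. Since $q>\frac34$, on this interval
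\[
|e_0|+|e_0'|\le(\alpha_N+C_0r_0)r_0+4C_0c .
\]
In the region $X_0\ge Kc$, $|Y_0|\le X_0/4$, the right-hand side is at most $\frac3{20}X_0$. Hence the solution stays in this region, and $\dot X_0\ge X_0/2$. Therefore
\[
\int_{t_0}^{t_*}\big(C_0X_0+4C_0c/X_0\big)\,dt\le2C_0\delta+8C_0/K\le1,
\]
and we obtain
\begin{equation}\label{gr}
\Big|\log\frac{X_0(t)}{X_0(s)}-(t-s)\Big|\le1+\alpha_N(t-s),\qquad t_0\le s\le t\le t_* .
\end{equation}
In particular $t_*-t_0\le(1+o(1))\log(1/c)$. So $t_*<RT$, and $2q-\rho>1$ gives
\begin{equation}\label{small}
c^{2q}e^{\rho(t_*-t_0)}=o(c).
\end{equation}

\emph{Step 3: The coarse levels stay small.} Let $D=\sup_{l\ge1}c^{-ql}r_l$. By \eqref{all}, $D(t_0)\le c^q$. In \eqref{rl} the terms with $l-i\le0$ add up to at most $Cc^lX_0$, because $X_0\ge c$. Since $1/R<\rho$, we get $\dot D\le\rho D+Cc^{1-q}X_0$ in integrated form. As $\rho<1$, estimate \eqref{gr} gives
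\begin{equation}\label{D}
D(t)\le c^qe^{\rho(t-t_0)}+Cc^{1-q}X_0(t)\le Cc^{1-q}<1,\qquad t_0\le t\le t_* .
\end{equation}
So the interval ends because $X_0(t_*)=\delta$. Thus $X_0>0$ at the first time when $|\zeta_0|=\delta$, and this rules out $(\mathrm P_0^-)$. Also, $X_0(t_0)\le c^q$ and \eqref{gr} show that $t_*-t_0\to\infty$ as $N\to\infty$.

\emph{Step 4: Level $-1$.} By \eqref{D},
\[
\mathcal R_{-1}\le o(1)c^qD+Cc^2\le o(1)cX_0+c^{2q}e^{\rho(t-t_0)} .
\]
Together with \eqref{nf2} and $|Y_0|\le X_0/4$, this gives
\[
R\dot X_{-1}\ge X_{-1}+\tfrac14bcX_0-c^{2q}e^{\rho(t-t_0)} .
\]
We integrate this inequality, using \eqref{all}, \eqref{gr} and \eqref{small}:
\[
X_{-1}(t_*)\ge\frac{bc\delta}{4eR}\int_0^{t_*-t_0}e^{-(1+\alpha_N-1/R)s}ds-o(c)=\Big(\frac{b\delta}{4e(R-1)}-o(1)\Big)c>Kc .
\]
Next, $|e'_{-1}|\le C_0\delta c+o(c)\le c$, so $|Y_{-1}(t_*)|\le c<\frac14X_{-1}(t_*)$. Finally, \eqref{all} and \eqref{D} give $r_{l+1}<c^{q(l+1)}$ on $[0,t_*]$ for every $l\ge0$. This is $(\mathrm P_{-1}^+)$, with $t_{-1}=t_*$.
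\end{proof}

\section{Non-uniqueness of energy solutions}\label{s.nu}
We can now state the main result.

\begin{theorem}\label{th.nu}
Let $3<p\le5$, $f(u)=|u|^{p-1}u$, $g=0$ and $\delta_*>0$. There is a $\Z^3$-periodic scalar function $a$, with $\|a-1\|_{L^\infty}\le\delta_*$, which has the following property. Let $\gamma\ge0$, and let $\eb>0$ be such that $\Omega\cap\eb\Z^3\ne\emptyset$. Then \eqref{eq} has two energy solutions with the same initial data which differ on every interval $[0,t_1]$, $t_1>0$.
\end{theorem}

Choose $\eta_1$ in Lemma \ref{le.sad} small in terms of $\delta_*$, and fix the constants of Section \ref{s.dom}. For a large integer $k_0$, let $A$ be the operator of Proposition \ref{pr.med} for the admissible family $(\nu_{k,j},\eta_j)$ with
\begin{equation}\label{fam}
\nu_{k,1}=\lambda_k,\qquad\nu_{k,2}=m\lambda_k+\Delta R^k,\qquad k\ge k_0 .
\end{equation}
Let $\phi_{k,j}$ be its eigenfunctions. We study radial weak solutions, in the whole space, of
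\begin{equation}\label{mod}
\Dt^2u+\gamma\Dt u+Au+f(u)=0 .
\end{equation}
With $u_{k,j}=(u,\phi_{k,j})/\|\phi_{k,j}\|^2$, the \emph{amplitudes} of $u$ are
\[
z_{k,j}(t)=\lambda_k^{-\beta}\big(u_{k,j}-i\nu_{k,j}^{-1}\Dt u_{k,j}\big)e^{-i\omega_j\lambda_kt}.
\]
We call a solution \emph{prepared} if it is weakly continuous in $H^1\times L^2$, satisfies \eqref{enin}, and has initial data in the closed span of the $\phi_{k,j}$, with $z_k(0)\in\Sigma$ for all $k\ge k_0$. The initial energy of level $k$ is then of order $\lambda_k^{2\beta-1}$, which is summable.

\subsection{An a priori estimate}
Let $\Pi_\Lambda$ be the spectral projector of $\sqrt A$ onto $[0,\Lambda]$, and put
\[
h_\Lambda(t)=\|(1-\Pi_\Lambda)\Dt u\|^2+\|(1-\Pi_\Lambda)\sqrt Au\|^2 .
\]
Since $\psi\asymp y$, Nash's bound $\|e^{-tA}\|_{L^2\to L^\infty}\le Ct^{-3/4}$ holds. It gives the Bernstein inequality $\|\Pi_\Lambda u\|_r\le C\Lambda^{3/2-3/r}\|u\|$ for $2\le r\le\infty$.

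\begin{lem}\label{le.ap}
There are $k_0$, $\tau_0>0$ and $C$, independent of $\gamma\ge0$, such that every prepared solution satisfies
\begin{equation}\label{ap}
h_\Lambda(t)\le C\Lambda^{2\beta-1},\qquad\|\Pi_\Lambda u(t)\|_r\le C\Lambda^{\beta-3/r}\quad\big(3(p-1)\le r\le\infty\big)
\end{equation}
for all $\Lambda>0$ and $0\le t\le\tau_0\Lambda^{1-\beta(p-1)}$.
\end{lem}
\begin{proof}
There is a constant $C_1$, independent of $k_0$, with $h_\Lambda(0)\le C_1\Lambda^{2\beta-1}$ and $h_\Lambda(t)\le2E(\xi_u(0))\le C_1\lambda_{k_0}^{2\beta-1}$. We prove that $h_\Lambda\le2C_1\Lambda^{2\beta-1}$ on the stated interval. This is clear for $\Lambda\le\lambda_{k_0}$. Let $\Lambda>\lambda_{k_0}$, and assume inductively that the claim holds for all frequencies up to $\Lambda/2$. Their time intervals contain that of $\Lambda$.

Write $w=\Pi_\Lambda u$ and $v=u-w$. Apply the Bernstein inequality to the dyadic pieces of $w$ and sum, using $\beta>\frac1{p-1}$. This gives the second bound in \eqref{ap}, and also
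\[
\|\Dt w\|_r\le C\Lambda^{\beta+1-3/r}\quad(r=6,\infty),\qquad\|v\|_r\le C\Lambda^{\beta-3/r}\quad(2\le r\le6).
\]
For the bound on $v$ we used $h_\Lambda\le h_{\Lambda/2}$. The energy bound gives $\|w\|_6\le C$.

The function $w$ solves the projected equation, so
\[
\tfrac d{dt}E(\xi_w)+\gamma\|\Dt w\|^2=(f(w)-f(u),\Dt w).
\]
Moreover $E(\xi_u)=E(\xi_w)+\frac12h_\Lambda+\int(F(u)-F(w))$. Subtracting from \eqref{enin}, we find
\[
h_\Lambda(t)\le h_\Lambda(0)+4\sup_{[0,t]}\Big|\int\big(F(u)-F(w)\big)\Big|+2\int_0^t|(f(u)-f(w),\Dt w)|\,ds .
\]
By H\"older's inequality,
\begin{align*}
|(f(u)-f(w),\Dt w)|&\le C\|w\|_{3(p-1)}^{p-1}\|v\|\,\|\Dt w\|_6+C\|v\|_p^p\|\Dt w\|_\infty\le C\Lambda^{\beta(p+1)-2},\\
\Big|\int\big(F(u)-F(w)\big)\Big|&\le C\|w\|_{3(p-1)}^{p-1}\|w\|_6\|v\|+C\|v\|_{p+1}^{p+1}\le C\Lambda^{\beta p-5/2}+C\Lambda^{\beta(p+1)-3}.
\end{align*}
Therefore
\[
h_\Lambda(t)\le\Lambda^{2\beta-1}\big(C_1+C\tau_0+C\Lambda^{\beta(p-2)-3/2}+C\Lambda^{\beta(p-1)-2}\big).
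\]
The last two exponents are negative, since $\beta<\frac12$ and $p\le5$. The induction closes if $\tau_0$ is small and $k_0$ is large.
\end{proof}

\subsection{Averaging}
The next result shows that, at high levels, every prepared solution follows the resonant system.

\begin{prop}\label{pr.av}
Let $u_n$ be prepared solutions with amplitudes $z^n$, and let $k_n\to\infty$. Along a subsequence, the curves $\tau\mapsto z^n_{k_n+l}(R^{-k_n}\tau)$ converge uniformly on $[0,RT]$, for every $l\in\Z$. The limit solves \eqref{res} and takes values in $\Sigma$.

The limit is unchanged if the $u_n$ are replaced by prepared solutions which have the same data and agree with $u_n$ in a fixed neighbourhood of $(t,y)=(0,0)$.
\end{prop}
\begin{proof}
\emph{Step 1: Rescaling.} Put $\lambda=\lambda_{k_n}$, $\mu_n=R^{k_n}/\lambda\to0$ and $w_n(s,y)=\lambda^{-\beta}u_n(s/\lambda,y/\lambda)$. Then
\[
\partial_s^2w_n+\gamma\lambda^{-1}\partial_sw_n+A_nw_n+\mu_nf(w_n)=0,
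\]
where $A_n$ belongs to the family \eqref{fam} divided by $\lambda$. These families converge to the one of Subsection \ref{ss.inf}, whose operator we denote by $A_\infty$. By Proposition \ref{pr.med}, the weights and eigenfunctions converge pointwise and with uniform bounds. The slow time is $\tau=\mu_ns$.

For some $\Lambda_0>0$, the bounds \eqref{ap} hold for $w_n$ when $\Lambda\le\Lambda_0$ and $\tau\le2RT$. Radial functions satisfy $|v(y)|\le Cy^{-1/2}\|\nabla v\|$. Splitting $w_n$ at $\Lambda=\min(\Lambda_0,1/y)$ therefore gives
\begin{equation}\label{pw}
|w_n(s,y)|\le C(y^{-\beta}+y^{-1/2}).
\end{equation}
Denote the curves in the statement by $Z^n_l(\tau)$. By \eqref{ap}, $|Z^n_l|\le C(1+\lambda_l^{1/2-\beta})$. Test the equation with an eigenfunction, and use \eqref{pw} and \eqref{dom} to replace the weight and the eigenfunction by their limits. We obtain, uniformly in $\tau$,
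\begin{equation}\label{ode}
\frac{dZ^n_{l,j}}{d\tau}=i\Delta R^l\delta_{j2}Z^n_{l,j}+\frac{i\lambda_l^{2-\beta}}{\omega_jM_j}\,e^{-i\omega_j\lambda_ls}\int f(w_n(s))\,\phi_j(\lambda_l\,\cdot)+o(1).
\end{equation}
The right-hand side is bounded, so $Z^n_l\to z_l$ uniformly along a subsequence. If $u_n$ is changed outside a fixed neighbourhood of $(0,0)$, then on our time interval $w_n$ changes only for $y\ge\mathrm{const}\cdot\lambda$. The integral in \eqref{ode} then changes by $o(1)$. This proves the last assertion.

\emph{Step 2: Waves that are not trapped do not contribute.} For a large integer $l_1$ put
\[
U_n(s,y)=\sum_{|l|\le l_1}\lambda_l^\beta W\big(z_l(\mu_ns),\lambda_ls,\lambda_ly\big).
\]
We claim that, for every $y>0$,
\begin{equation}\label{cl}
\lim_{l_1\to\infty}\limsup_{n\to\infty}\int_0^{RT}|w_n-U_n|(\tau/\mu_n,y)\,d\tau=0 .
\end{equation}
Let $\Lambda=\lambda_{-l_1}/2$ and $v_n=(1-\Pi_\Lambda)w_n$, where the projector is that of $A_n$. Then $|w_n-v_n|\le C\Lambda^\beta$, and $(v_n,\partial_sv_n)$ is bounded in $H^1\times L^2$. The total energy gives $\|\Pi_\Lambda w_n\|_6\le C\lambda^{1/2-\beta}$. Hence
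\[
\mu_n\|f(\Pi_\Lambda w_n)\|\le\mu_n\|\Pi_\Lambda w_n\|_{3(p-1)}^{p-1}\|\Pi_\Lambda w_n\|_6\le C\lambda^{\beta(p-2)-3/2}\to0 .
\]
Also $|v_n|^p$ is bounded in $L^{6/p}$. So $\mu_nf(w_n)\to0$ in $L^2+L^{6/p}\subset H^{-1}$.

Take any $s_n\in[0,RT/\mu_n]$. Along a subsequence, $\mu_ns_n\to\tau$, $\lambda_ls_n\to\theta_l$ modulo $2\pi$ for each $l$, and $v_n(s_n+\cdot)\to v$ weakly and uniformly on compact subsets of $\{s\ge0,\ y>0\}$. The limit is a finite-energy solution of $\partial_s^2v+A_\infty v=0$. Its coefficients along the eigenfunctions are the limits of those of $v_n$, and Proposition \ref{pr.med}(2) lists all the eigenfunctions. Therefore
\[
v=\sum_{l\ge-l_1}\lambda_l^\beta W\big(z_l(\tau),\theta_l+\lambda_ls,\lambda_ly\big)+v^c,
\]
where $v^c$ is a linear wave in the continuous subspace of $A_\infty$, with energy at most $C(l_1)$.

Evaluation at $y>0$ is a bounded functional on the radial energy space. We use the RAGE theorem in the following form (see \cite{RS}): for a unitary group $\mathcal U$ with continuous spectrum and a vector $e$,
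\[
\sup_{\|\xi\|\le1}\frac1L\int_0^L|(\mathcal U(s)\xi,e)|^2ds\to0\quad\text{as }L\to\infty .
\]
So the mean of $|v^c(s,y)|$ over $[0,L]$ is at most a quantity $\omega(L)\to0$ that does not depend on the sequence $s_n$. Cover $[0,RT/\mu_n]$ by intervals of length $L$. The upper limit in \eqref{cl} is then at most
\[
C\Big(\Lambda^\beta+\sum_{l>l_1}\lambda_l^{1/2}\Phi(\lambda_ly)+\omega(L)\Big).
\]
Letting $L\to\infty$ and then $l_1\to\infty$ proves \eqref{cl}.

\emph{Step 3: Passage to the limit.} Integrate \eqref{ode} in $\tau$. The functions $U_n$ also satisfy \eqref{pw}. By \eqref{cl}, \eqref{dom} and dominated convergence, we may replace $w_n$ by $U_n$, with an error that vanishes when $n\to\infty$ and then $l_1\to\infty$. The numbers $\lambda_l$ are rationally independent, because $N$ is transcendental. So, by the Kronecker--Weyl theorem, the limit $n\to\infty$ replaces the phases $\lambda_ls$ by independent uniform angles. Letting $l_1\to\infty$ and rescaling $y$ by $\lambda_l$, we obtain \eqref{res}. The solution starts on $\Sigma$ and therefore stays there.
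\end{proof}

\subsection{Proof of Theorem \ref{th.nu}}
Let $a_*$ be the coefficient of Remark \ref{re.a} for the family \eqref{fam}, and let $a$ be the periodic extension of its restriction to $[-\frac12,\frac12)^3$. By a translation and the scaling $u\mapsto\eb^{2/(p-1)}u(\eb t,\eb x)$, which changes only $\gamma$ and $\Omega$, we may assume that $\eb=1$ and $0\in\Omega$.

Let $\xi$ be the data in the span of the $\phi_{k,j}$ with $z_k(0)=z_*$ for all $k\ge k_0$. Let $\xi_n^\pm$ be obtained from $\xi$ by replacing $z_n(0)$ with a point of $\Sigma$ at which $\zeta=(\pm2Kc,0)$. Then $\xi_n^\pm\to\xi$ in $H^1\times L^2$. Fix $\chi\in C_0^\infty(\Omega)$ equal to $1$ near the origin.

Solve the truncated problems in $\R^3$ with coefficient $a_*$ and data $\xi_n^\pm$, and in $\Omega$ with coefficient $a$ and data $\chi\xi_n^\pm$. The solutions in $\R^3$ are radial. By finite speed of propagation, the two agree in a fixed neighbourhood $\mathcal N$ of $(t,x)=(0,0)$. Remove the truncation along a common subsequence, using Lemma \ref{le.ex}. This gives prepared solutions $u_n^\pm$ of \eqref{mod} and energy solutions $\hat u_n^\pm$ of \eqref{eq}, which agree in $\mathcal N$.

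We claim that there is $k_1$ such that the amplitudes of $u_n^\pm$ have property $(\mathrm P_k^\pm)$ whenever $k_1\le k\le n$. For $k=n$ it holds with $t_n=0$. If the claim were false, there would be $k_i\to\infty$ and $n_i\ge k_i$ such that, for a fixed sign, $u_{n_i}^\pm$ has $(\mathrm P_{k_i}^\pm)$ but not $(\mathrm P_{k_i-1}^\pm)$. Proposition \ref{pr.av} gives a limit solution of \eqref{res} which has $(\mathrm P_0^\pm)$ and starts at $z_*$ on all negative levels. By Proposition \ref{pr.dom} it has $(\mathrm P_{-1}^\pm)$ with strict inequalities. By uniform convergence, $u_{n_i}^\pm$ has $(\mathrm P_{k_i-1}^\pm)$ for infinitely many $i$. This contradiction proves the claim.

Now let $n\to\infty$ along a subsequence. We obtain prepared solutions $u^\pm$ with data $\xi$, which have $(\mathrm P_k^\pm)$ for all $k\ge k_1$. We also obtain energy solutions $\hat u^\pm$ of \eqref{eq} with data $\chi\xi$, which agree with $u^\pm$ in $\mathcal N$. Suppose that $\hat u^+=\hat u^-$ on some interval $[0,t_1]$. Then $u^+=u^-$ near $(0,0)$. Apply Proposition \ref{pr.av} to these two solutions, with $k_n=n$. They have a common limit, which satisfies both $(\mathrm P_0^+)$ and $(\mathrm P_0^-)$. This contradicts Proposition \ref{pr.dom}. \qed

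\begin{rem}
The solutions $\hat u^\pm$ satisfy \eqref{en}, but we do not know whether they satisfy the energy equality. Nor does the construction decide whether uniqueness can fail for a continuous coefficient.
\end{rem}

\section{Homogenisation of attractors up to quintic growth}\label{s.at}
We return to general $a$, $f$ and $g$ satisfying \eqref{H}, and assume $\gamma>0$. In this section the constants, the rates $\sigma>0$ and the non-decreasing functions $M$ are independent of $\eb$.

\begin{theorem}\label{th.at}
Assume \eqref{H} and $\gamma>0$. There is $\eb_0>0$ such that, for $0\le\eb\le\eb_0$, there is a compact set $\A^\eb\subset\E$ with the following properties.
\begin{enumerate}
\item $\A^\eb$ is bounded in $\E^1_\eb$ and has finite fractal dimension in $\E$, both uniformly in $\eb$.
\item Exactly one energy solution starts at each point of $\A^\eb$, and the resulting solution operators satisfy $S_\eb(t)\A^\eb=\A^\eb$.
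\item $\dist_\E(\xi_u(t),\A^\eb)\to0$ as $t\to\infty$, uniformly over all energy solutions with data in a bounded subset of $\E$.
\item $\dist_{L^2\times H^{-1}}(\A^\eb,\A^0)\to0$ as $\eb\to0$. If all equilibria of the homogenised problem are hyperbolic, then \eqref{rates} holds for some $\varkappa>0$.
\end{enumerate}
\end{theorem}
The hyperbolicity assumption holds for an open dense set of $g\in L^2(\Omega)$, see \cite{BV}.

Adding a small multiple of \eqref{vir} to the derivative of \eqref{en} gives, as usual, the dissipative estimate
\begin{equation}\label{dis}
\|\xi_u(t)\|_\E^2+\dd(t)+\int_t^\infty\|\Dt u\|^2ds\le M(\|\xi_u(0)\|_\E)e^{-\sigma t}+M_* .
\end{equation}
Fix $L\ge1$ with $f'+L\ge0$. By monotonicity,
\begin{equation}\label{mon}
\|A_\eb w\|\le2\|A_\eb w+f(w)+Lw\| .
\end{equation}
We shall use the perturbed equation
\begin{equation}\label{pert}
\Dt^2w+\gamma\Dt w+A_\eb w+f(w)=g+k(t),\qquad k\in W^{1,\infty}_{loc}(\R_+;L^2(\Omega)).
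\end{equation}
A solution is \emph{strong} if $\xi_w$ is locally bounded in $\E^1_\eb$. By truncating $f$ and using \eqref{ell}, one sees that data in $\E^1_\eb$ generate a unique strong solution, which continues as long as it stays bounded. The same is true when $k=L(u-w)$ for a given energy solution $u$. The function $q=\Dt w$ solves
\begin{equation}\label{q}
\Dt^2q+\gamma\Dt q+A_\eb q=\Dt k-f'(w)q .
\end{equation}
So, if $|w|\le K$ on $[s,t]$,
\begin{equation}\label{qe}
\|\xi_q(t)\|_\E\le Ce^{-\sigma(t-s)}\|\xi_q(s)\|_\E+M(K)\int_s^te^{-\sigma(t-\tau)}\big(\|q\|+\|\Dt k\|\big)d\tau .
\end{equation}
By \eqref{mon}, $\|\xi_w\|_{\E^1_\eb}\le C(\|\xi_q\|_\E+\|w\|+\|k\|+\|g\|)$.

\subsection{Global strong solutions for small $\eb$}
A linear change of variables turns $A_0$ into $-\Delta_x$, so the results of \cite{KSZ} apply to the homogenised problem. It has a unique global solution in $C(\R_+;\E)\cap L^4_{loc}(\R_+;L^{12}(\Omega))$ for every $\xi\in\E$, and the semi-group has a compact global attractor in $\E$. By the Strichartz estimate and the usual continuity argument, the solution depends continuously on $\xi$ in these spaces.

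\begin{lem}\label{le.0}
There is $K_*$ with the following property. For every $r$ there are $K_r$ and $T_r$ such that the homogenised solutions with $\|\xi\|_{\E^1_0}\le r$ are strong, are bounded by $K_r$ for $t\ge0$, and are bounded by $K_*$ for $t\ge T_r$.
\end{lem}
\begin{proof}
For data in a compact subset of $\E$, the functions $f'(w)$ form a compact subset of $L^1(0,1;L^3)$. Hence, for data in a neighbourhood of that set, $f'(w)=V_1+V_2$, where $V_1$ is uniformly bounded and $V_2$ is as small as we wish in $L^1(0,1;L^3)$. In the energy estimate for \eqref{q}, the damping absorbs $V_2q$, and \eqref{dis} controls $V_1q$.

The forward orbit of the ball of $\E^1_0$ is precompact in $\E$. Applying the above to its closure gives a bound in $\E^1_0$ for all times, and hence $K_r$. The orbit eventually enters the chosen neighbourhood of the attractor, where the bound on $V_1$ does not depend on $r$. This gives $K_*$ and $T_r$.
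\end{proof}

\begin{lem}\label{le.fw}
For every $r$ there are $r',\eb_0,\delta_1>0$ with the following property. Let $0\le\eb\le\eb_0$, and let $w$ be a strong solution of \eqref{pert} on $[0,t_1)$ with $\|\xi_w(0)\|_{\E^1_\eb}\le r$ and $\|k\|+\|\Dt k\|\le\delta_1$. Then $\|\xi_w\|_{\E^1_\eb}\le r'$ on $[0,t_1)$.
\end{lem}
\begin{proof}
Extend $k$ as a constant beyond $t_1$, and fix $T>T_r$. We claim that, for small $\eb_0$ and $\delta_1$, the solution exists on $[0,T]$, with $|w|\le K_r+1$ there and $|w|\le K_*+1$ on $[T_r,T]$.

It suffices to prove these bounds with $f$ truncated outside $[-K_r-1,K_r+1]$. Consider solutions $w_n$ of that problem with $\eb_n\to0$ and $\|k_n\|+\|\Dt k_n\|\to0$ uniformly. By \eqref{q} they are bounded in $\E^1_{\eb_n}$ on $[0,T]$. By \eqref{ell}, a subsequence converges uniformly on $[0,T]\times\overline\Omega$ to a limit $w_0$, and $A_{\eb_n}w_n\rightharpoonup A_0w_0$. So $w_0$ solves the truncated homogenised problem, with data in the ball of radius $r$ in $\E^1_0$. By uniqueness it is one of the solutions of Lemma \ref{le.0}. This proves the claim.

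Apply \eqref{qe} on $[0,T_r]$ and then on $[T_r,T]$, together with the dissipative energy bound for \eqref{pert}. We find that $\xi_w$ is bounded in $\E^1_\eb$ on $[0,T]$, and that
\[
\|\xi_w(T)\|_{\E^1_\eb}\le M(r)e^{-\sigma(T-T_r)}+r_*,
\]
where $r_*$ does not depend on $r$. We may assume $r\ge r_*+1$, and choose $T$ so that the right-hand side is at most $r$. The lemma follows by iteration.
\end{proof}

\subsection{Attraction of all energy solutions}
\begin{lem}\label{le.rel}
Let $u$ be an energy solution, $w$ a strong solution of \eqref{pert}, and $v=u-w$. There is an absolutely continuous function $V$, comparable to $\|\xi_v\|_\E^2+\dd$, such that
\begin{equation}\label{rel}
\dot V+2\sigma V\le C\|\nabla\Dt w\|V+C\|k-Lv\|V^{1/2}.
\end{equation}
The constants depend on $u$ and $w$ only through their bounds in $H^1_0$, and $\sigma$ does not depend on them.
\end{lem}
\begin{proof}
Let $\mathcal P=(F(u)-F(w)-f(w)v,1)+\frac L2\|v\|^2$ and $V_0=\frac12\|\Dt v\|^2+\frac12(A_\eb v,v)+\mathcal P+\dd$. Expand $V_0$, use \eqref{en} for the part $E(\xi_u)+\dd$, and test the equation for $u$ with $\Dt w\in H^1_0$. This gives
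\[
\dot V_0+\gamma(\|\Dt v\|^2+\dd)=(f(u)-f(w)-f'(w)v,\Dt w)+(Lv-k,\Dt v).
\]
Since $p\le5$, the first term on the right is at most $C\|1+|u|+|w|\|_6^3\|v\|_6^2\|\Dt w\|_6$. By convexity, $0\le\mathcal P\le(f(u)-f(w)+Lv,v)$. Testing the equation for $v$ with $v$, we obtain \eqref{rel} for $V=V_0+\kappa(v,\Dt v)+\frac{\kappa\gamma}2\|v\|^2$, with $\kappa>0$ small.
\end{proof}

\begin{prop}\label{pr.att}
There are $r_1$ and $\eb_0>0$ such that, for $0\le\eb\le\eb_0$, every energy solution satisfies
\[
\dist_\E(\xi_u(t),B_\eb)^2+\dd(t)\le M(\|\xi_u(0)\|_\E)e^{-\sigma t},\qquad B_\eb:=\{\xi:\|\xi\|_{\E^1_\eb}\le r_1\}.
\]
\end{prop}
\begin{proof}
After a time $t_0$ that depends only on $\|\xi_u(0)\|_\E$, the left-hand side of \eqref{dis} is at most $M_*+1$. Given $\delta_2>0$ and $\ell>0$, there is therefore $s\in[t_0,t_0+\ell(M_*+1)/\delta_2]$ with $\int_s^{s+\ell}\|\Dt u\|^2dt\le\delta_2$. Let $w$ solve \eqref{pert} for $t\ge s$, with $k=L(u-w)$ and
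\[
\Dt w(s)=0,\qquad A_\eb w(s)+f(w(s))+Lw(s)=g+Lu(s).
\]
Then $q=\Dt w$ satisfies $\xi_q(s)=0$ and
\[
\Dt^2q+\gamma\Dt q+A_\eb q+(f'(w)+L)q=L\Dt u .
\]

\emph{The interval $[s,s+\ell]$.} For small $\kappa>0$ put
\[
Z=\|\Dt q\|^2+(A_\eb q,q)+((f'(w)+L)q,q)+2\kappa(q,\Dt q)+\kappa\gamma\|q\|^2 .
\]
While $Z\le1$, estimate \eqref{mon} gives $\|\xi_w\|_{\E^1_\eb}\le r$ for a fixed constant $r$. So $w$ is bounded, and
\[
\dot Z+\sigma Z\le C\|\Dt u\|^2+(f''(w),q^3)\le C\|\Dt u\|^2+CZ^{3/2}.
\]
For $\delta_2$ small, independently of $\ell$, it follows that $Z\le C\delta_2$ on the whole interval. Then \eqref{rel} gives $V(s+\ell)\le Ce^{-\sigma\ell}$.

\emph{Later times.} Let $r_1=r'$, $\eb_0$ and $\delta_1$ be given by Lemma \ref{le.fw} for this $r$. Consider an interval $[s+\ell,t]$ on which $V\le\delta_3^2$, with $\delta_3$ small. There $\|k\|+\|\Dt k\|\le C\delta_3\le\delta_1$, so $\xi_w\in B_\eb$. Since $q=\Dt u-\Dt v$, estimates \eqref{qe} and \eqref{dis} give
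\[
\int_{s+\ell}^t\|\nabla q\|\,d\tau\le C+C(t-s-\ell)^{1/2}+C\delta_3(t-s-\ell).
\]
For $\delta_3$ small, \eqref{rel} then gives $V(t)\le Ce^{-\sigma(t-s)}$, with $C$ independent of $\ell$. Choose $\ell$ so that $Ce^{-\sigma\ell}<\delta_3^2$. By continuity of $V$, these bounds hold for all $t\ge s+\ell$, which proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{th.at}}
Apply Lemma \ref{le.fw} once more, with $r=r_1$ and $k=0$, and reduce $\eb_0$ accordingly. The strong solutions starting in $B_\eb$ are then global and bounded by some constant $K$, which we are free to increase. Choose $\tilde f\in C^2(\R)$, with bounded first and second derivatives, such that $\tilde f=f$ on $[-K,K]$ and $\tilde f(s)s\ge0$ for $|s|\ge K$. This function satisfies the assumptions of \cite{CS}. Let $\A^\eb$ be the global attractor of \eqref{eq} with $\tilde f$ in place of $f$. It is bounded in $\E^1_\eb$.

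We claim that $\A^\eb\subset B_\eb$. We have $\tilde f(s)\operatorname{sign}s\ge-C$, with $C$ independent of $K$. By the maximum principle, the equilibria for both $f$ and $\tilde f$ satisfy $|w|\le A_\eb^{-1}(|g|+C)$. For $K$ large this is at most $K-1$, so the two problems have the same equilibria.

Let $w$ be a complete trajectory in $\A^\eb$. The system is gradient, so $w(t)$ approaches the set of equilibria as $t\to-\infty$. By \eqref{ell}, it does so in $L^\infty$. Hence $w$ solves the original equation on some half-line $(-\infty,t_0]$, and Lemma \ref{le.ex} continues it as an energy solution. Applying Proposition \ref{pr.att} from arbitrarily early times, we get $\xi_w(t_0)\in B_\eb$, because $B_\eb$ is closed in $\E$. Then $|w|\le K$ for all times, so $t_0$ can be taken arbitrary. This proves the claim.

Thus the trajectories in $\A^\eb$ solve \eqref{eq}. Estimate \eqref{rel} with $k=0$ shows that they are the only energy solutions with their data, which gives (2). For (3), first choose $T$ so that the strong solutions starting in $B_\eb$ are close to $\A^\eb$ at time $T$. Then use \eqref{rel} on $[t,t+T]$ to compare $u$ with the strong solution starting at the point of $B_\eb$ nearest to $\xi_u(t)$. By Proposition \ref{pr.att}, the difference tends to zero uniformly as $t\to\infty$.

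The remaining assertions are results of \cite{CS} for the non-linearity $\tilde f$. The attractors lie in exponential attractors of uniformly bounded dimension \cite[Theorem 6.1]{CS}, and they converge to $\A^0$ \cite[Theorem 3.1]{CS}. Estimates \eqref{rates} hold whenever $\A^0$ attracts bounded sets at an exponential rate \cite[Theorems 4.1, 4.3 and 5.3]{CS}. This is the case when all equilibria are hyperbolic \cite{BV}. \qed

\end{document}
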